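\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Stability of local limits by resampling one lozenge]{Stability of local limits of lozenge tilings follows from resampling one lozenge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Laslier's theorem that a non-frozen local limit of uniform lozenge tilings survives any bounded change of the boundary height. The spanning tree analysis of the original proof is replaced by one second moment computation of Mermin--Wagner type. The only property of the limit that we use is that long gaps between lozenges of the same type are unlikely.
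\end{abstract}

\maketitle

\section{Introduction}

A lozenge tiling of a planar domain is a picture of a surface made of faces of unit cubes, and uniform tilings are among the best understood random surfaces; see \cite{Gor21} for an introduction. In this picture the domain prescribes a closed curve in $\bbZ^3$ on which the surface has to rest.

This paper is about how much the tiling near a fixed point remembers of that curve when the domain is large. Laslier \cite{Las19} proved that a bounded displacement of the curve is forgotten in the limit, and our purpose is to give a simpler proof of his theorem. Below, $h_M$ is the height function of a tiling $M$.

\begin{theorem}[Laslier]\label{thm:intro}
Let $(D_n)$ and $(D'_n)$ be sequences of domains exhausting the plane. Suppose that there is an integer $K$ such that, for all $n$ and all tilings $M$ of $D_n$ and $M'$ of $D'_n$,
\begin{equation}\label{eq:close}
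|h_M-h_{M'}|\le K\quad\text{on }\partial(D_n\cap D'_n).
\end{equation}
If the uniform tiling of $D_n$ converges locally to a translation invariant, ergodic, non-frozen measure $\mu$, then so does the uniform tiling of $D'_n$, with the same limit $\mu$.
\end{theorem}

Condition \eqref{eq:close} is the precise form of the hypothesis, as given in \cite[Section~3.2]{Las19}. The domains may be random there, and our proof covers this case. The introduction of \cite{Las19} words the hypothesis as a bound on the Hausdorff distance between the two boundary curves. That bound implies \eqref{eq:close} when the boundary height of $D_n$ is a Lipschitz function of the position in the plane (Lemma~\ref{lem:hausdorff}). Some convention of this kind is necessary: for domains with long thin tentacles the Hausdorff wording is false (Remark~\ref{rem:tentacles}).

\medskip

Local limits were first identified in special families of domains by exact formulas, for instance in \cite{Pet14,Gor17}. Aggarwal \cite{Agg23} later identified them at all points of the liquid region, for general domains having a scaling limit. Theorem~\ref{thm:intro} is a comparison statement and assumes no macroscopic shape.

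Its proof in \cite{Las19} has two steps. An exchange of loops in the double dimer model reduces the theorem to the fact that the height at a point is not concentrated. This step is short, and we keep it. The second step, non-concentration, takes up most of that paper and uses T-graphs, uniform spanning trees and a multiscale coupling of loop-erased random walks. Non-concentration could also be deduced from \cite[Theorem~4.8]{KOS06}, by which two independent samples of $\mu$ form infinitely many loops around the origin (see \cite[Theorem~3.12]{GR24} for this formulation). But that result is itself a delocalisation theorem, part of the classification of phases in \cite{KOS06,She05}, and we do not use it.

We prove non-concentration directly. If all horizontal lozenges but one are kept fixed, the remaining one is uniform on a vertical interval. Let $\xi$ be twice its displacement from the middle of the interval, and let $F_R$ be the sum of all the $\xi$'s, with weight about $\log(R/r)$ at distance $r<R$ from the origin. Each $\xi$ is nonnegatively correlated with every increasing function of the height. As a consequence, a concentrated height would force $\E|F_R|$ to be at least of order $\log R$. On the other hand, moving a lozenge does not change the sum of $\xi$ over that lozenge and its four neighbours. This turns $\E F_R^2$ into a Dirichlet energy of the weights, which is $O(\log R)$. The two bounds are incompatible.

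Both ingredients have a history. Playing a correlation against the energy of a slowly varying test function is the method of Mermin and Wagner \cite{MW66}. It is usually applied to models with a continuous symmetry, such as real-valued surfaces \cite{BLL75,MP15}. Up to a constant factor, $\xi$ is the drift of a lozenge in the Markov chain of Luby, Randall and Sinclair \cite{LRS01}. The cancellation between neighbouring drifts (Lemma~\ref{lem:conservation}) is the one behind their coupling argument, Wilson's mixing time bound \cite{Wil04} and the hydrodynamic limit of Laslier and Toninelli \cite{LT18}. Our contribution is to observe that this cancellation can take the place of the continuous symmetry.

The only result about tilings that the proof quotes is the description of $\mu$ along a line (Theorem~\ref{thm:sine}), and it serves only to bound the length of gaps. We do not revisit the application to planar boundaries in \cite{Las19}, which also requires a reference sequence of domains.

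\medskip

Section~\ref{sec:previous} fixes notation and collects standard facts. Section~\ref{sec:robustness} reduces the theorem to non-concentration, following Laslier. Section~\ref{sec:spread} contains the new argument.

\section{Previous results}\label{sec:previous}

\subsection{Dimer model}

After a linear change of coordinates, the triangular lattice has vertices $(i,y)$ with $i\in\bbZ$, $y\in i/2+\bbZ$, and edges $[x,x+e_j]$, where
\[
e_1=(0,1),\qquad e_2=(1,-\tfrac12),\qquad e_3=(-1,-\tfrac12).
\]
We write $d$ for its graph distance and $|\cdot|$ for the sup norm on $\bbR^2$. A lozenge is the union of two triangles with a common edge, which it is said to \emph{cover}. We view a tiling $M$ both as the set of covered edges and as a perfect matching of the triangles. A \emph{domain} $D$ is a finite tileable union of triangles bounded by a simple closed curve. We write $\P_D$ and $\E_D$ for the uniform measure on its tilings and the corresponding expectation.

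The \emph{height function} $h=h_M$ is the integer-valued function on vertices defined, up to a constant, by
\begin{equation}\label{eq:height}
h(x+e_j)-h(x)=\begin{cases}1&\text{if }[x,x+e_j]\notin M,\\-2&\text{if }[x,x+e_j]\in M.\end{cases}
\end{equation}
The increments along $\partial D$ do not depend on $M$, so we fix the constant by regarding the boundary heights as part of the data of $D$. The \emph{boundary curve} $\gamma$ is the closed path of points $X\in\bbZ^3$ for which $x=\sum_jX_je_j$ runs along $\partial D$ and $h(x)=X_1+X_2+X_3$.

A function of the tiling is \emph{local} if it depends on finitely many edges. A sequence of possibly random domains $D_n$ \emph{exhausts the plane} if each bounded set is contained in $D_n$ with probability tending to one. It \emph{converges locally} to a measure $\mu$ on tilings of the plane if, in addition, $\E\,\E_{D_n}[f]\to\E_\mu[f]$ for every local $f$. The outer expectation is over the domain.

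\subsection{Interlacing particles}\label{sec:particles}

Call the line $\{i\}\times\bbR$ \emph{column} $i$. A \emph{site} is the midpoint of a vertical edge, and a \emph{particle} is a site whose edge is covered, that is, the centre of a horizontal lozenge. The triangles between two adjacent columns form a vertical chain, with their vertical sides alternately on the left and on the right. Those whose vertical side is not covered are matched in consecutive pairs. Hence the particles of two adjacent columns alternate, or \emph{interlace}.

A \emph{segment} is a set $I=\{i\}\times[a,b]$ whose endpoints are distinct vertices. Let $\ell=b-a$ be its length, and let $H_I$ be the union of the triangles having a side in $I$ or a vertex in the interior of $I$. This is a hexagon of width two, or a lozenge if $\ell=1$. It has exactly $\ell$ tilings, one for each way of placing a single particle on $I$.

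We call $I$ a \emph{slot} of $M$ if $H_I$ is a union of lozenges of $M$ and each of the ordinates $a$ and $b$ carries a particle in at least one of the columns $i\pm1$. Define the local function
\[
\xi_I=\begin{cases}2y-a-b&\text{if $I$ is a slot and its particle is $(i,y)$},\\0&\text{if $I$ is not a slot.}\end{cases}
\]
\emph{Moving} the particle of a slot means retiling $H_I$, after which $I$ is still a slot. The following property of $\P_D$ is therefore immediate.
\begin{itemize}
\item[(R)] Given that $I$ is a slot, and given the tiling outside $H_I$, the particle is uniform on the $\ell$ sites of $I$. In particular $\xi_I$ has conditional mean zero.
\end{itemize}
Property (R) amounts to a family of equalities between probabilities of local events, so it also holds for every local limit.

Now take a tiling of the plane in which each column has particles arbitrarily far up and down. The four \emph{neighbours} of a particle $p$ are the nearest particles above and below it in each of the two adjacent columns. By interlacing this is a symmetric relation, which we write $p\sim q$. The particle $p$ lies in exactly one slot, whose endpoints have ordinates
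\begin{equation}\label{eq:slot}
\begin{aligned}
a_p&=\text{the larger ordinate of the two lower neighbours of $p$},\\
b_p&=\text{the smaller ordinate of the two upper neighbours of $p$}.
\end{aligned}
\end{equation}
Indeed, on both sides of column $i$, the triangles between $p$ and these ordinates are matched in consecutive pairs. Moving $p$ preserves the relation $\sim$, and changes no slots except those of its neighbours.

\subsection{Gibbs measures}

A measure on tilings of the plane is \emph{Gibbs} if its conditional law in any finite region, given the lozenges outside, is uniform. Local limits are Gibbs. For a translation invariant measure, let $\rho_j$ be the probability that a given edge of direction $e_j$ is covered. For a \emph{non-frozen} measure, $\rho_1,\rho_2,\rho_3$ are all positive.

\begin{theorem}[\cite{She05,KOS06}; see also \cite{Pet14,Gor21}]\label{thm:sine}
Let $\mu$ be a translation invariant ergodic Gibbs measure with $\rho_1,\rho_2,\rho_3>0$. Number the edges of a lattice line of direction $e_j$ consecutively. The probability that distinct edges $m_1,\dots,m_k$ are all covered is $\det[S(m_s-m_{s'})]_{s,s'\le k}$, where $S(m)=\sin(\pi\rho_jm)/(\pi m)$ and $S(0)=\rho_j$.
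\end{theorem}

Say that a measure has \emph{short gaps} if, for some $\theta<1$ and all $t$, any $t$ consecutive edges of a lattice line are all uncovered with probability at most $\theta^t$.

\begin{lemma}\label{lem:gaps}
The measures of Theorem~\ref{thm:sine} have short gaps.
\end{lemma}

\begin{proof}
By inclusion--exclusion, the probability in question is the determinant of the $t\times t$ matrix $[\delta_{mm'}-S(m-m')]$. This matrix is positive semidefinite, because the $S(m)$ are the Fourier coefficients of the indicator function of an arc. Hadamard's inequality bounds its determinant by $(1-\rho_j)^t$.
\end{proof}

\section{Robustness}\label{sec:robustness}

The argument in Sections~\ref{sec:def} and~\ref{sec:swap} is Laslier's \cite[Section~3]{Las19}. We run it with an unconditional form of his spread-out property.

\subsection{The spread-out property}\label{sec:def}

For a domain $D$ and a vertex $x$, put
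\[
Q_D(x)=\max_{k\in\bbZ}\P_D\big(h(x)=k\big),
\]
with $Q_D(x)=1$ if $x\notin D$.

\begin{definition}
A sequence of possibly random domains $D_n$ is \emph{spread out} if $\E\,Q_{D_n}(x)\to0$ for every vertex $x$.
\end{definition}

\subsection{Proof of robustness}\label{sec:swap}

\begin{theorem}\label{thm:robustness}
Let $(D_n)$ and $(D'_n)$ be sequences of possibly random domains which exhaust the plane and almost surely satisfy \eqref{eq:close}, with a deterministic $K$. If $(D_n)$ is spread out and converges locally to $\mu$, then $(D'_n)$ converges locally to $\mu$.
\end{theorem}

\begin{proof}
Fix a finite set $W$ of edges, and let $V$ be the set of their endpoints. Condition on $(D_n,D'_n)=(D,D')$, and assume that $W$ lies in the interior of $D\cap D'$, as it does with probability tending to one. Let $M$ and $M'$ be independent uniform tilings of $D$ and $D'$.

View them as matchings. In $M\triangle M'$, a triangle of $D\cap D'$ has degree $0$ or $2$, and a triangle belonging to only one domain has degree $1$. So $M\triangle M'$ consists of alternating loops inside $D\cap D'$ and of paths ending outside $D\cap D'$. Exchanging $M$ and $M'$ along all the loops is an involution on pairs of tilings. It therefore turns $M'$ into a uniform tiling $M''$ of $D'$. This tiling agrees with $M$ on $W$ unless one of the paths crosses an edge of $W$.

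Let $g=h_M-h_{M'}$. A path passing through a triangle of $D\cap D'$ crosses two of its sides, and by \eqref{eq:height} $g$ takes the same value at both ends of the third side. Hence successive crossed edges carry the same pair of values of $g$ at their endpoints. Following a path from an edge of $W$ until it first crosses $\partial(D\cap D')$, we see from \eqref{eq:close} that $|g|\le K$ at the endpoints of the initial edge. Since $M$ and $M'$ are independent,
\[
\P\big(M''\cap W\ne M\cap W\big)\le\sum_{x\in V}\P\big(|h_M(x)-h_{M'}(x)|\le K\big)\le(2K+1)\sum_{x\in V}Q_D(x).
\]
The average of the right-hand side over the domains tends to $0$.
\end{proof}

\subsection{Hausdorff distance between boundary curves}

This subsection only relates the two wordings of the hypothesis.

\begin{lemma}\label{lem:hausdorff}
Suppose that the boundary curves $\gamma,\gamma'$ of $D,D'$ are at Hausdorff distance at most $C$, and that $|h(u)-h(v)|\le L(1+d(u,v))$ for all vertices $u,v\in\partial D$. Then $D,D'$ satisfy \eqref{eq:close} with a constant $K$ depending only on $C$ and $L$.
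\end{lemma}

The Lipschitz assumption holds with $L=2$ whenever $D$ is cut out of a tiling of the plane. It also holds when $\gamma$ stays within a bounded distance of a fixed plane transverse to $(1,1,1)$.

\begin{proof}
Two points of $\gamma\cup\gamma'$ whose projections are at distance $O(1)$ have heights differing by $O(1)$, as one sees by replacing each with a nearest point of $\gamma$. A vertex $v\in\partial(D\cap D')$ lies on one of the two boundaries, hence within $O(1)$ of both. A shortest lattice path from $v$ to $\partial D$ stays in $D$. So $h_M(v)$ is within $O(1)$ of the height of a point of $\gamma$ that projects within $O(1)$ of $v$. The same holds for $h_{M'}(v)$ and $\gamma'$.
\end{proof}

\begin{remark}\label{rem:tentacles}
A Hausdorff bound alone does not give the conclusion of Theorem~\ref{thm:intro}. Let $A$ be the regular hexagon of side $n$ centred at $0$, and let $B$ be the union of all horizontal lozenges contained in $A$. Tilings of $A$ have a non-frozen local limit \cite{Pet14}, whereas $B$ has only one tiling.

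Glue to $A$, along a single edge, a chain of horizontal lozenges that moves a bounded distance away and then winds around $A$, stopping just before it closes up. Glue to $B$, near the same place, a similar chain that follows the boundary of a slightly larger regular hexagon. Counting the two kinds of triangles shows that the gluing edges are never covered, so neither local limit changes. Yet if the heights are matched near the gluing point, both new boundary curves are within bounded Hausdorff distance of the union of the boundary curves of $A$ and $B$.
\end{remark}

\section{Proof of the spread-out property}\label{sec:spread}

We prove the following statement, which involves neither translation invariance nor ergodicity.

\begin{theorem}\label{thm:spread}
A sequence of possibly random domains that converges locally to a measure with short gaps is spread out.
\end{theorem}

\subsection{A test function}

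For $R\ge2$ and a segment $I$, set
\[
r_I=\max_{z\in I}|z|,\qquad w_I=\max\Big(\log\frac{R}{r_I},\,0\Big),\qquad F_R=\sum_Iw_I\,\xi_I .
\]
Only finitely many weights $w_I$ are non-zero, so $F_R$ is a local function. It controls the concentration of the height in any domain.

\begin{lemma}\label{lem:correlation}
Let $D$ be a domain, and let $I\subset D$ be a segment of length $\ell\ge2$ with lower endpoint $v$. For every $k\in\bbZ$,
\[
w_I\,\P_D\big(I\text{ is a slot and }h(v)=k\big)\le2\,\E_D|F_R|.
\]
\end{lemma}

\begin{proof}
Let $Z=\one\{h(v+e_1)>k\}$. Take any segment $J$, and condition on $J$ being a slot and on the tiling outside $H_J$. Moving the particle of $J$ changes the height only at the interior vertices of $J$. By \eqref{eq:height}, the height at such a vertex is larger by $3$ when the particle is above it than when the particle is below it. So $Z$ is a nondecreasing function of $\xi_J$, and by (R) the conditional mean of $\xi_JZ$ is nonnegative.

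When $J=I$, the conditioning determines $h(v)$. If $h(v)=k$, then $Z=1$ unless the particle is at the lowest site, where $\xi_I=1-\ell$. In that case the conditional mean of $\xi_IZ$ is $(\ell-1)/\ell\ge1/2$. Summing over $J$ gives
\[
\E_D|F_R|\ge\E_D[F_RZ]\ge\tfrac12\,w_I\,\P_D\big(I\text{ is a slot and }h(v)=k\big).\qedhere
\]
\end{proof}

The weight $w_I$ of a fixed segment grows like $\log R$, while $F_R$ is much smaller.

\begin{proposition}\label{prop:variance}
If $\mu$ is a local limit with short gaps, there is a constant $C$ such that $\E_\mu F_R^2\le C\log R$ for all $R\ge2$.
\end{proposition}

We prove this in Section~\ref{sec:variance}, after deducing the theorems from it.

\subsection{Application to lozenge tilings}

To use Lemma~\ref{lem:correlation} we need a particle that is able to move.

\begin{lemma}\label{lem:mobile}
Under a measure with short gaps, there is almost surely a slot of length at least $2$.
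\end{lemma}

\begin{proof}
Almost surely every lattice half-line contains a covered edge. Starting from $0$, take steps $+e_1$, $+e_2$ or $+e_3$ along uncovered edges for as long as possible. Each step raises the height by $1$, which is the largest increment in \eqref{eq:height}. Hence the same steps, taken in any other order, also use only uncovered edges. Putting the steps $e_j$ first shows that their number is at most the distance from $0$ to the first covered edge in direction $e_j$.

So the walk stops, at a vertex $x$ where all three edges $[x,x+e_j]$ are covered. These three lozenges tile the unit hexagon around $x$, and the vertical sides of this hexagon carry no particle. By \eqref{eq:slot}, the slot of the particle $x+e_1/2$ contains $[x-e_1,x+e_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $\mu$ be the limit, and fix a vertex $x$ and $\ve>0$. By Lemma~\ref{lem:mobile} there is a finite family $\cI$ of segments of length at least $2$ such that the local event
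\[
E=\{\text{some }I\in\cI\text{ is a slot}\}
\]
has $\mu(E)\ge1-\ve$. Write $v_I$ for the lower endpoint of $I$, and choose an integer $r$ with $r_I\le r$ and $d(x,v_I)\le r$ for all $I\in\cI$.

Let $D$ be a domain containing a sufficiently large fixed ball. If $h(x)=k$, then $|h(v_I)-k|\le2r$ for all $I\in\cI$. A union bound over $I$ and over the value of $h(v_I)$, together with Lemma~\ref{lem:correlation}, gives for $R>r$
\[
Q_D(x)\le\P_D(E^c)+\frac{2(4r+1)|\cI|}{\log(R/r)}\,\E_D|F_R|.
\]
Take $D=D_n$, average, and let $n\to\infty$. Since $E$ and $F_R$ are local, Proposition~\ref{prop:variance} and the Cauchy--Schwarz inequality yield
\[
\limsup_{n\to\infty}\E\,Q_{D_n}(x)\le\ve+2(4r+1)|\cI|\,\frac{\sqrt{C\log R}}{\log(R/r)}.
\]
Now let $R\to\infty$, and then $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The limit $\mu$ is Gibbs, so it has short gaps by Lemma~\ref{lem:gaps}. Thus $(D_n)$ is spread out by Theorem~\ref{thm:spread}, and Theorem~\ref{thm:robustness} applies.
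\end{proof}

\subsection{The second moment}\label{sec:variance}

Under $\mu$, slots almost surely correspond one to one with particles. We write $y_p$ for the ordinate of a particle $p$, and $\xi_p,r_p,w_p$ for the quantities attached to its slot. Thus $\xi_p=2y_p-a_p-b_p$ and $F_R=\sum_pw_p\xi_p$.

\begin{lemma}\label{lem:conservation}
Moving a particle $p$ does not change $\xi_p+\sum_{q\sim p}\xi_q$.
\end{lemma}

\begin{proof}
Let $q^+$ and $q^-$ be the upper and lower neighbours of $p$ in the column to its left. One column further left, exactly one particle $p'$ has its ordinate between theirs. The particles $p$ and $p'$ are the lower neighbours of $q^+$ and the upper neighbours of $q^-$. So by \eqref{eq:slot},
\[
a_{q^+}+b_{q^-}=\max(y_p,y_{p'})+\min(y_p,y_{p'})=y_p+y_{p'},
\]
while $b_{q^+}$ and $a_{q^-}$ do not involve $p$. If $y_p$ increases by $t$, then $\xi_{q^+}+\xi_{q^-}$ therefore decreases by $t$. The same happens on the right, and $\xi_p$ increases by $2t$.
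\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
For a site $z$, let $G_z$ be the distance between the nearest particles strictly above and strictly below $z$ in its column. Since $\mu$ has short gaps, $\sup_z\E_\mu G_z^4<\infty$. When $z$ is a particle $p$, interlacing shows that the slots of $p$ and of its four neighbours have all their ordinates between those of these two particles. Hence
\begin{equation}\label{eq:bounds}
|\xi_p|\le G_p,\qquad|\xi_q|\le G_p,\qquad|r_q-r_p|\le G_p\qquad\text{for }q\sim p.
\end{equation}
In particular, all the expectations below are finite.

Fix a segment $I$. On the event that it is a slot, let $p$ be its particle and write
\[
F_R=\sum_{q\sim p}(w_q-w_p)\xi_q+w_p\Big(\xi_p+\sum_{q\sim p}\xi_q\Big)+\sum_{q\ne p,\ q\not\sim p}w_q\xi_q .
\]
Moving $p$ does not change the second term, by Lemma~\ref{lem:conservation}. Nor does it change the third, since the particles appearing there keep their positions and their slots. By (R), only the first term contributes to $\E_\mu[\xi_IF_R]$. Multiplying by $w_I$ and summing over $I$, we obtain
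\begin{equation}\label{eq:energy}
\E_\mu F_R^2=\E_\mu\sum_p\sum_{q\sim p}w_p(w_q-w_p)\,\xi_p\xi_q=-\,\E_\mu\sum_{\{p,q\}:\,p\sim q}(w_p-w_q)^2\,\xi_p\xi_q ,
\end{equation}
where the last step groups the terms $(p,q)$ and $(q,p)$.

In each pair, let $p$ be a particle with $r_p\le r_q$. The pair contributes only if $r_p<R$, and then $|p|\le r_p<R$. By \eqref{eq:bounds},
\[
|w_p-w_q|\le\log\frac{r_q}{r_p}\le\frac{G_p}{|p|},\qquad|\xi_p\xi_q|\le G_p^2 .
\]
Each particle belongs to four pairs, and every site satisfies $|z|\ge1/2$. So \eqref{eq:energy} gives
\[
\E_\mu F_R^2\le4\sum_{\text{sites }z:\ |z|<R}\frac{\E_\mu G_z^4}{|z|^2}\le C\log R.\qedhere
\]
\end{proof}

\end{document}
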